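\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\ne}{\nearrow}
\newcommand{\se}{\searrow}
\newcommand{\sw}{\swarrow}
\newcommand{\nw}{\nwarrow}
\newcommand{\id}{\mathit{id}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\field}{\Bbbk}

\begin{document}

\title{Quadri-algebras from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar and Loday proved that two commuting Baxter operators turn an
associative algebra into a quadri-algebra, and that this applies to the
endomorphisms of any infinitesimal bialgebra. We give a short proof which
needs neither dendriform algebras nor operads, and which does not treat the
nine axioms one at a time. After the two operators are shifted by
square-zero scalars, their composites multiply according to a four-term
rule. The nine axioms are then nine coefficients of one instance of the
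associative law.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be an infinitesimal bialgebra. Convolution with the identity, on one
side or the other, defines two commuting Baxter operators on $\End(A)$:
\[\beta(T)=\id\ast T \text{ \ and \ } \gamma(T)=T\ast\id\,.\]
The main theorem of Aguiar and Loday~\cite[Corollaries 2.6 and 3.3]{AL} states
that for this pair, and for any commuting pair of Baxter operators on an
associative algebra, the operations
\[x\cdot\beta\gamma(y),\qquad \beta(x)\cdot\gamma(y),\qquad
\gamma(x)\cdot\beta(y),\qquad \beta\gamma(x)\cdot y\]
satisfy the nine axioms of a quadri-algebra. Their proof builds a dendriform
algebra from $\beta$, transfers $\gamma$ to it, and then takes the axioms in
turn. Can the nine be obtained all at once?

In this note we show that they can. If $s_1,s_2,s_3$ are scalars with all
products $s_is_k$ equal to zero, and likewise $t_1,t_2,t_3$, then the axioms
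are read off from the two bracketings of
\[(\beta+t_1)(\gamma+s_1)(x)\cdot(\beta+t_2)(\gamma+s_2)(y)\cdot
(\beta+t_3)(\gamma+s_3)(z)\,.\]

In Section~\ref{S:quadri} we reduce the axioms to one identity in two
variables, which we call the rectangle rule.

In Section~\ref{S:baxter} we derive this rule for commuting Baxter operators,
and we compare the resulting proof with earlier ones.

In Section~\ref{S:infbi} we specialize to $\End(A)$. This completes the proof
of the theorem. No outside result is used in it.

Section~\ref{S:dendri} is a complement. It recovers the connections with
dendriform algebras from the same rule.

We work over an arbitrary field $\field$. Algebras need not have a unit, nor
coalgebras a counit.

\section{Quadri-algebras}\label{S:quadri}

\subsection{Definition}
Let $Q$ be a vector space with four bilinear operations, which we arrange in
an array:
\begin{equation}\label{E:array}
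\begin{pmatrix} x\nw y & x\ne y\\ x\sw y & x\se y\end{pmatrix}.
\end{equation}
Its row sums are denoted by $x\wedge y$ and $x\vee y$, its column sums by
$x\prec y$ and $x\succ y$, and its total sum by $x\star y$.
Following~\cite[Section 1.2]{AL}, we call $Q$ a \emph{quadri-algebra} if for
all $x,y,z\in Q$ the two matrices below are equal:
\begin{align*}
L&=\begin{pmatrix}
(x\nw y)\nw z & (x\ne y)\nw z & (x\wedge y)\ne z\\
(x\sw y)\nw z & (x\se y)\nw z & (x\vee y)\ne z\\
(x\prec y)\sw z & (x\succ y)\sw z & (x\star y)\se z
\end{pmatrix},\\[1ex]
R&=\begin{pmatrix}
x\nw(y\star z) & x\ne(y\prec z) & x\ne(y\succ z)\\
x\sw(y\wedge z) & x\se(y\nw z) & x\se(y\ne z)\\
x\sw(y\vee z) & x\se(y\sw z) & x\se(y\se z)
\end{pmatrix}.
\end{align*}

\subsection{The rectangle rule}
Let $Q$ be any space with four operations~\eqref{E:array} and let $B$ be an
associative algebra. Consider nine linear maps $Q\to B$, written
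$x\mapsto[x]_{ij}$ for $1\leq i,j\leq 3$. They obey the \emph{rectangle rule}
if, whenever $i<k$ and $j<l$,
\begin{equation}\label{E:rect}
\begin{aligned}
{}[x]_{ij}\cdot[y]_{kl}\ =\ \ &[x\nw y]_{ij}+[x\ne y]_{il}\\
{}+{}&[x\sw y]_{kj}+[x\se y]_{kl}\,.
\end{aligned}
\end{equation}
The matrix positions $(i,j)$ and $(k,l)$ span a rectangle, and each product is
placed at the corner to which its arrow points.

For a $3\times 3$ matrix $M$ with entries in $Q$, put
$[M]:=\sum_{i,j}[M_{ij}]_{ij}$.

\subsection{Proposition}\label{P:rect}
{\em If the rectangle rule holds and $M\mapsto[M]$ is injective, then $Q$ is a
quadri-algebra.}

\begin{proof}
Let $(u_{ij})_{i,j\in\{1,2\}}$ be the array~\eqref{E:array} of $x,y$, and
$(v_{kl})_{k,l\in\{2,3\}}$ that of $y,z$. By~\eqref{E:rect},
$[x]_{11}[y]_{22}=\sum[u_{ij}]_{ij}$ and $[y]_{22}[z]_{33}=\sum[v_{kl}]_{kl}$.
By~\eqref{E:rect} again, the two bracketings of $[x]_{11}[y]_{22}[z]_{33}$ are
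\begin{align*}
\sum_{i,j\leq 2}\Bigl([u_{ij}\nw z]_{ij}+[u_{ij}\ne z]_{i3}
   +[u_{ij}\sw z]_{3j}+[u_{ij}\se z]_{33}\Bigr)&=[L]\,,\\
\sum_{k,l\geq 2}\Bigl([x\nw v_{kl}]_{11}+[x\ne v_{kl}]_{1l}
   +[x\sw v_{kl}]_{k1}+[x\se v_{kl}]_{kl}\Bigr)&=[R]\,.
\end{align*}
Here the terms which land in a common position add up to a row sum, a column
sum or the total sum of the array. Since $B$ is associative, $[L]=[R]$, and
hence $L=R$.
\end{proof}

The principle behind this criterion is known. Gubarev and
Kolesnikov~\cite[Section 3.1]{GK} characterize dendriform algebras by the
associativity of their tensor products with Perm algebras, and~\eqref{E:rect}
is a two-index version of their product. It also reflects Vallette's
description of the Koszul dual of the operad of
quadri-algebras~\cite[Theorem 47]{V}. What we add is that Baxter operators
realize the rule directly, inside a scalar extension of the given algebra,
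where associativity is automatic.

\section{Baxter operators}\label{S:baxter}

\subsection{Shifted Baxter operators}
A linear map $\beta$ from an algebra to itself is a \emph{Baxter
operator}~\cite{Bax} if
\[\beta(x)\cdot\beta(y)=\beta\bigl(x\cdot\beta(y)+\beta(x)\cdot y\bigr)\,.\]
Suppose that the algebra and $\beta$ are defined over a commutative ring $K$,
and that $t,t'\in K$ satisfy $tt'=0$. Then
\begin{equation}\label{E:shift}
(\beta+t)(x)\cdot(\beta+t')(y)
=(\beta+t)\bigl(x\cdot\beta(y)\bigr)+(\beta+t')\bigl(\beta(x)\cdot y\bigr)\,,
\end{equation}
because both sides equal
$\beta(x)\cdot\beta(y)+t\,x\cdot\beta(y)+t'\beta(x)\cdot y$.

The case $t=t'$ expresses the known fact that the graph of $\beta$ is a
subalgebra of the square-zero extension; see Uchino~\cite[Section 2.1]{U1},
who attributes it to Freeman. With distinct parameters, the two terms on the
right can be told apart.

\subsection{Theorem}\label{T:pair}
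(\cite[Corollary 2.6]{AL})
{\em Let $E$ be an associative algebra with Baxter operators $\beta$ and
$\gamma$ such that $\beta\gamma=\gamma\beta$. Then $E$ is a quadri-algebra
under}
\begin{align*}
x\nw y&=x\cdot\beta\gamma(y)\,, & x\ne y&=\beta(x)\cdot\gamma(y)\,,\\
x\sw y&=\gamma(x)\cdot\beta(y)\,, & x\se y&=\beta\gamma(x)\cdot y\,.
\end{align*}

\begin{proof}
Let $K$ be the quotient of $\field[s_1,s_2,s_3,t_1,t_2,t_3]$ by all products
$s_is_k$ and $t_jt_l$, squares included. It has basis $1,s_i,t_j,s_it_j$.
The $K$-linear extensions of $\beta$ and $\gamma$ are commuting Baxter
operators on the associative algebra $B=K\otimes E$. Put
\[\beta_j:=\beta+t_j\,,\qquad \gamma_i:=\gamma+s_i\,,\qquad
[x]_{ij}:=\beta_j\gamma_i(x)\quad(x\in E)\,.\]
The coefficient of $s_it_j$ in $[M]$ is $M_{ij}$, so $M\mapsto[M]$ is injective.
Now apply~\eqref{E:shift} to $\beta$, move $\beta$ past $\gamma_i$ and
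$\gamma_k$, and apply~\eqref{E:shift} to $\gamma$:
\begin{align*}
[x]_{ij}\cdot[y]_{kl}
&=\beta_j\bigl(\gamma_i(x)\cdot\gamma_k\beta(y)\bigr)
 +\beta_l\bigl(\gamma_i\beta(x)\cdot\gamma_k(y)\bigr)\\
&=\beta_j\gamma_i\bigl(x\cdot\gamma\beta(y)\bigr)
 +\beta_j\gamma_k\bigl(\gamma(x)\cdot\beta(y)\bigr)\\
&\qquad+\beta_l\gamma_i\bigl(\beta(x)\cdot\gamma(y)\bigr)
 +\beta_l\gamma_k\bigl(\gamma\beta(x)\cdot y\bigr)\,.
\end{align*}
This is the rectangle rule, so Proposition~\ref{P:rect} applies.
\end{proof}

\subsection{Remark. Earlier proofs}
The proof in~\cite{AL} has three stages and requires fourteen identities.
Three say that $\beta$ defines a dendriform algebra; they are quoted
from~\cite[Proposition 4.5]{A}. Two say that $\gamma$ is a Baxter operator on
that algebra~\cite[Proposition 2.5]{AL}. The last nine are the axioms
themselves~\cite[Proposition 2.3]{AL}, of which two are written out and seven
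are left as similar. Above, the only identities to be verified
are~\eqref{E:shift} and~\eqref{E:rect}. Both involve just two elements of the
algebra, and no case is left to the reader.

The theorem also follows by iteration from the general splitting theorems of
Ebrahimi-Fard and Guo~\cite[Section 5]{EG}, Uchino~\cite[Section 4]{U2}, and
Bai, Bellier, Guo and Ni~\cite{BBGN}. These cover many other types of
algebras. To use them here, one must first construct a product or a successor
of operads, prove the general theorem, and identify the twice split
associative operad with that of quadri-algebras.

\section{Endomorphisms of infinitesimal bialgebras}\label{S:infbi}

\subsection{Infinitesimal bialgebras}
Let $A$ carry an associative product $\mu$ and a coassociative coproduct
$\Delta$. We omit summation signs, writing $a_1\otimes a_2$ for $\Delta(a)$
and $a_1\otimes a_2\otimes a_3$ for the iterated coproduct. One calls $A$ an
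\emph{infinitesimal bialgebra}~\cite{JR,A} if
\begin{equation}\label{E:infbi}
\Delta(ab)=ab_1\otimes b_2+a_1\otimes a_2b\,.
\end{equation}
The space $\End(A)$ of linear maps $A\to A$ has two associative products: the
composition $TS$ and the convolution $(T\ast S)(a)=T(a_1)S(a_2)$.

The next statement is~\cite[Proposition 3.2]{AL}. Its proof is the computation
given there, slightly rearranged, and is included for completeness.

\subsection{Proposition}\label{P:end}
{\em For an infinitesimal bialgebra $A$, the maps $\beta(T)=\id\ast T$ and
$\gamma(T)=T\ast\id$ are commuting Baxter operators on $\End(A)$ with respect
to composition.}

\begin{proof}
Both $\beta\gamma$ and $\gamma\beta$ send $T$ to $\id\ast T\ast\id$. Applying
$\mu(\id\otimes T)$ to~\eqref{E:infbi} gives
$\beta(T)(ab)=a\,\beta(T)(b)+a_1T(a_2b)$. Since $\beta(S)(c)=c_1S(c_2)$, we get
\begin{align*}
\beta(T)\beta(S)(c)
&=c_1\,\beta(T)\bigl(S(c_2)\bigr)+c_1T\bigl(c_2S(c_3)\bigr)\\
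&=\beta\bigl(\beta(T)S+T\beta(S)\bigr)(c)\,.
\end{align*}
Thus $\beta$ is a Baxter operator. Replacing both $\mu$ and $\Delta$ by their
opposites preserves~\eqref{E:infbi}, leaves composition unchanged and reverses
convolution. It exchanges $\beta$ with $\gamma$, so $\gamma$ is a Baxter
operator too.
\end{proof}

\subsection{Corollary}
(\cite[Corollary 3.3]{AL})
{\em For every infinitesimal bialgebra $A$, the space $\End(A)$ is a
quadri-algebra under}
\begin{align*}
T\nw S&=T(\id\ast S\ast\id)\,, & T\ne S&=(\id\ast T)(S\ast\id)\,,\\
T\sw S&=(T\ast\id)(\id\ast S)\,, & T\se S&=(\id\ast T\ast\id)S\,.
\end{align*}

\begin{proof}
These are the operations of Theorem~\ref{T:pair} for the operators of
Proposition~\ref{P:end}.
\end{proof}

\section{Dendriform structures}\label{S:dendri}

\subsection{Dendriform algebras}
Let $D$ be a space with bilinear operations $\prec$ and $\succ$, whose sum is
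denoted by $\star$. It is a \emph{dendriform algebra}~\cite{L} if
\begin{equation}\label{E:dendri}
\begin{gathered}
(x\prec y)\prec z=x\prec(y\star z),\qquad
(x\succ y)\prec z=x\succ(y\prec z),\\
(x\star y)\succ z=x\succ(y\succ z)\,.
\end{gathered}
\end{equation}
As observed in~\cite[Section 1.3]{AL}, the column sums and the row sums of
$L=R$ show that a quadri-algebra is dendriform under $(\prec,\succ)$ and under
$(\wedge,\vee)$. A Baxter operator $\beta$ on an associative algebra $E$ also
yields a dendriform algebra $E_\beta$, with operations $x\cdot\beta(y)$ and
$\beta(x)\cdot y$~\cite[Proposition 4.5]{A}.

\subsection{The remaining coefficients}
In the setting of Theorem~\ref{T:pair}, the rectangle rule records how these
structures are related. The coefficients of $t_1,t_2,s_1,s_2$ in the rule for
$[x]_{11}\cdot[y]_{22}$ are
\begin{align*}
\gamma(x)\cdot\beta\gamma(y)&=\gamma(x\prec y)\,, &
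\beta\gamma(x)\cdot\gamma(y)&=\gamma(x\succ y)\,,\\
\beta(x)\cdot\gamma\beta(y)&=\beta(x\wedge y)\,, &
\gamma\beta(x)\cdot\beta(y)&=\beta(x\vee y)\,.
\end{align*}
Hence $\gamma:(E,\prec,\succ)\to E_\beta$ and
$\beta:(E,\wedge,\vee)\to E_\gamma$ are morphisms of dendriform algebras;
compare~\cite[Section 2.3]{AL}. The constant term says that
$\beta\gamma:(E,\star)\to(E,\cdot)$ is a morphism of associative algebras.

\subsection{Remark. Baxter operators on dendriform algebras}
Our proof bypasses~\cite[Proposition 2.3]{AL}, but that result also follows
from the rectangle rule. Let $D$ be a dendriform algebra and let $\gamma$ be a
Baxter operator for each of $\prec$ and $\succ$. With $K$ as before, give
$B=\bigoplus_{j=1}^3(K\otimes D)e_j$ the product
\[(xe_j)(ye_l)=(x\prec y)e_j+(x\succ y)e_l\,,\]
an instance of the construction in~\cite[Section 3.1]{GK}. It is associative:
the two bracketings of $(xe_j)(ye_l)(ze_m)$ are the sums of the left sides and
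of the right sides of~\eqref{E:dendri}, multiplied in order by $e_j,e_l,e_m$.
Put $[x]_{ij}=(\gamma+s_i)(x)\,e_j$, so that $M_{ij}$ is the coefficient of
$s_ie_j$ in $[M]$. Identity~\eqref{E:shift} does not use associativity, so it
holds for $\prec$ and for $\succ$, and it gives
\begin{align*}
[x]_{ij}\cdot[y]_{kl}\ =\ \ &[x\prec\gamma(y)]_{ij}+[x\succ\gamma(y)]_{il}\\
{}+{}&[\gamma(x)\prec y]_{kj}+[\gamma(x)\succ y]_{kl}\,.
\end{align*}
By Proposition~\ref{P:rect}, these four operations make $D$ a quadri-algebra.

\end{document}
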